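\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}
\newcommand{\T}{\mathcal{T}_h}
\newcommand{\F}{\mathcal{F}_h}
\newcommand{\G}{\mathcal{G}_h}
\newcommand{\V}{V_h^{\rm IFE}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\rr}{\mathbf{r}}
\newcommand{\nh}[1]{\interleave #1\interleave_h}
\newcommand{\nb}[1]{\interleave #1\interleave_\beta}

\begin{document}
\title{An immersed Crouzeix--Raviart finite element method in 2D and 3D with flux and $L^2$ error bounds independent of the contrast}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study immersed finite element (IFE) methods for elliptic interface problems with an arbitrarily large jump in the coefficient. The immersed Crouzeix--Raviart method of Ji converges with optimal order in the energy norm, but with a constant that depends on the contrast. We show that this dependence is caused by the finite element space, whose approximation order can drop to $1/2$. We then join the same local shape functions in a different way, keeping one unknown per face, and obtain a symmetric method with no parameter to tune. Its flux error is at most $Ch\|f\|_{L^2}$, where $C$ is independent of the sizes of the two coefficients and of the position of the interface. A second-order $L^2$ bound, weighted by the coefficient of each subdomain, holds with the same uniformity. The results cover two and three dimensions, variable tensor coefficients, interfaces given by discrete level set functions, and shape-regular meshes that need not be quasi-uniform. On quasi-uniform meshes we also reduce the stiffness matrix, uniformly in the contrast, to a standard Crouzeix--Raviart matrix.
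\end{abstract}

\section{Introduction}
Let $\Omega\subset\mathbb{R}^N$, $N\in\{2,3\}$, be a convex polygon or polyhedron. A closed $C^2$ hypersurface $\Gamma\subset\Omega$ splits it into two connected open sets $\Omega^+$ and $\Omega^-$, either of which may be the enclosed one. Given $f\in L^2(\Omega)$, we seek $u$ with
\begin{align}
-\nabla\cdot(\B\nabla u)&=f\quad\text{in }\Omega^+\cup\Omega^-,\label{p1}\\
[u]_\Gamma=0,\qquad[\B\nabla u\cdot\n]_\Gamma&=0\quad\text{on }\Gamma,\\
u&=0\quad\text{on }\partial\Omega,\label{p3}
\end{align}
where $\n$ is the unit normal pointing into $\Omega^+$ and $[\cdot]_\Gamma$ is the jump across $\Gamma$. The coefficient is
\[
\B=\B^\pm:=\beta^\pm\A^\pm(x)\quad\text{in }\Omega^\pm,\qquad \beta^+\ge\beta^->0.
\]
The matrices $\A^\pm\in C^1(\overline\Omega)^{N\times N}$ are fixed, symmetric and uniformly positive definite. The numbers $\beta^\pm$ are arbitrary, and $\rho:=\beta^+/\beta^-$ is the \emph{contrast}.

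IFE methods \cite{Li,LLZ} solve this problem on meshes that ignore $\Gamma$. They build the jump conditions into the shape functions, and so can keep the number of unknowns of a standard element. Ji \cite{Ji} constructed an immersed Crouzeix--Raviart element in 2D and 3D from a discrete level set function. The main theorem of that paper bounds the error in an energy norm by $Ch(\|u\|_{H^2(\Omega^+\cup\Omega^-)}+\|f\|_{L^2(\Omega)})$. The constant is independent of how $\Gamma$ cuts the mesh, but it depends on the coefficients. Other IFE methods for three-dimensional problems are studied in \cite{GZ,JL,QJ}. To our knowledge, none has been proved to be uniform in $\rho$.

Uniform estimates are known for other discretizations, including multiscale elements \cite{CGH}, aggregated unfitted elements \cite{NB} and, on fitted meshes, geometry-conforming elements \cite{LLZF}. Two papers are closest to the present one. Guzm\'an, S\'anchez and Sarkis \cite{GSS} analyze a 2D IFE method whose functions are fully discontinuous on the interface elements, and they outline a 3D extension. In terms of the data, their energy and $L^2$ errors are bounded by $Ch\|f\|/\sqrt{\beta^-}$ and $Ch^2\|f\|/\beta^-$. For the flux in $\Omega^+$, such an energy bound loses a factor $\sqrt\rho$. Burman, Guzm\'an, S\'anchez and Sarkis \cite{BGSS} remove this loss for an unfitted Nitsche method, which doubles the unknowns near $\Gamma$, on quasi-uniform meshes. They suggest that their technique may carry over to \cite{GSS}. Both papers use the exact interface, piecewise constant scalar coefficients and a sufficiently large penalty parameter.

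In this paper we construct an IFE method with the local spaces of \cite{Ji} and exactly one unknown per interior face. Theorem~\ref{main} states that
\begin{gather}
\|\B\nabla u-\B_h\nabla_hu_h\|_{L^2(\Omega)}\le Ch\|f\|_{L^2(\Omega)},\label{i1}\\
\beta^-\|u-u_h\|_{L^2(\Omega)}+\beta^+\|u-u_h-\gamma_h\|_{L^2(\Omega^+\cap\Omega_h^+)}\le Ch^2\|f\|_{L^2(\Omega)},\label{i2}
\end{gather}
with $C$ independent of $h$, $\beta^\pm$ and the cuts. Here $\Omega_h^\pm$ are the discrete subdomains and $\B_h=\B^\pm$ on $\Omega_h^\pm$. The constant $\gamma_h$ is zero unless $\Omega^+$ is enclosed. As far as we know, \eqref{i1} is the first contrast-independent flux estimate for an IFE method, in either dimension. It needs neither the extra unknowns nor the quasi-uniformity of \cite{BGSS}. In $\Omega^+\cap\Omega_h^+$, estimate \eqref{i2} is smaller than the $L^2$ bounds of \cite{GSS,BGSS} by the factor $\rho$. The global space of \cite{Ji} has to be changed to obtain these results: Theorem~\ref{lock} shows that no method based on it can satisfy \eqref{i1}.

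Several ingredients come from earlier work. We parametrize the local space by the polynomial of the $+$ side as in \cite{GSS}, penalize gradient jumps as in \cite{Bu,GSS}, and stabilize by local liftings as in \cite{Ji}. Testing with a discrete extension of the error is the idea of \cite{BGSS}. In an IFE space this idea meets an obstacle: the flux condition multiplies the conormal derivative of the extension by $\rho$. Our main new tool, Lemma~\ref{conormal}, removes it by showing that the conormal derivatives of a Crouzeix--Raviart function can be prescribed stably on all interface elements at once. The same lemma yields the interpolant and a preconditioner. Contrast-robust conditioning of IFE methods was raised as a problem in \cite{ABGL}.

Section~\ref{s2} collects facts about the continuous problem. Section~\ref{s3} defines the IFE space, and Section~\ref{s4} establishes its properties. The method and its analysis are in Section~\ref{s5}. Section~\ref{s6} contains the lower bound for the original space, and Section~\ref{s7} concludes.

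\section{Preliminaries}\label{s2}
We write $\|\cdot\|_D$ for the norm of $L^2(D)$, and $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and inner product of $L^2(\Omega)$. Fix a level set function $\varphi\in C^2(\overline\Omega)$ with $\pm\varphi>0$ on $\overline{\Omega^\pm}\setminus\Gamma$ and $\nabla\varphi\ne0$ on $\Gamma$. The signed distance, modified away from $\Gamma$, is one choice. Put $U(\delta)=\{|\varphi|<\delta\}$. Fix $\delta_0>0$ so small that $U(2\delta_0)$ is a tubular neighborhood of $\Gamma$, compactly contained in $\Omega$, on which $\n:=\nabla\varphi/|\nabla\varphi|$ is $C^1$.

Throughout, $c$, $C$ and $h_0$ are positive constants that depend only on $\Omega$, $\varphi$, $\A^\pm$, the shape regularity of the meshes and the constant $C_\varphi$ below. \emph{They never depend on $\beta^\pm$, on $h$ or on the cuts.} We write $a\simeq b$ for $cb\le a\le Cb$.

For $v\in H^1(\Omega)$ with $v|_{\Omega^\pm}\in H^2(\Omega^\pm)$, set
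\[
m^\pm(v)=\|\nabla v\|_{H^1(\Omega^\pm)},\qquad m(v)=m^+(v)+m^-(v),\qquad M(v)=\beta^+m^+(v)+\beta^-m^-(v).
\]
Thus $\beta^-m(v)\le M(v)\le\beta^+m(v)$. Let $\widetilde H^2$ consist of those $v$ that vanish on $\partial\Omega$ and satisfy $[\B\nabla v\cdot\n]_\Gamma=0$.

We use the Sobolev extension theorem \cite{St} in two forms, both obtained by first subtracting a mean value. First, $v|_{\Omega^\pm}$ has an extension $v_E^\pm\in H^2(\Omega)$ with $\|\nabla v_E^\pm\|_{H^1(\Omega)}\le Cm^\pm(v)$. We write $v_E=(v_E^+,v_E^-)$. Second, for $v\in H^1(\Omega^+)$ there are $Ev\in H^1(\Omega)$ and $\gamma\in\mathbb{R}$ with
\begin{equation}\label{E}
Ev=v-\gamma\ \text{ in }\Omega^+,\qquad\|\nabla Ev\|\le C\|\nabla v\|_{\Omega^+},
\end{equation}
where $Ev\in H_0^1(\Omega)$ if $\Omega^+$ is enclosed, and $\gamma=0$ otherwise.

\begin{lemma}\label{strip}
Let $0<\delta\le\delta_0$ and $v\in H^1(U(\delta_0))$. Then $\|v\|_{U(\delta)}\le C\delta^{1/2}\|v\|_{H^1(U(\delta_0))}$. If $v|_\Gamma=0$, then $\|v\|_{U(\delta)}\le C\delta\|\nabla v\|_{U(\delta_0)}$. If $v\in H^2(\Omega)$ and $v|_\Gamma=0$, then
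\begin{equation}\label{hardy}
\|v/\varphi\|_{H^1(U(\delta_0))}\le C\|\nabla v\|_{H^1(\Omega)}.
\end{equation}
\end{lemma}
\begin{proof}
The first two bounds are standard; see \cite[Section 2]{Ji}. The third is a Hardy inequality of the kind used in \cite{DL}. In local $C^2$ coordinates $(y,t)$ with $t=\varphi$, we have $v/\varphi=\int_0^1(\partial_tv)(y,st)\,ds$. The integrand has $H^1$ norm at most $s^{-1/2}\|\partial_tv\|_{H^1}$, which is integrable in $s$.
\end{proof}

For piecewise constant scalar coefficients, estimates like the first one below are in \cite{HZ,CGH}.

\begin{lemma}\label{reg}
The solution of \eqref{p1}--\eqref{p3} lies in $\widetilde H^2$, and $M(u)\le C\|f\|$. Suppose in addition that $f=0$ in $\Omega^-$ and, if $\Omega^+$ is enclosed, that $\int_\Omega f=0$. Then $m(u)\le C\|f\|/\beta^+$.
\end{lemma}
\begin{proof}
Classical $H^2$ regularity for transmission problems \cite[Chapter 4]{Mc} and for convex domains \cite[Chapter 3]{Gr} gives $u\in\widetilde H^2$. It also gives the first bound when $\rho$ stays in a bounded interval. Now regard $u$ as the solution of a Dirichlet problem in $\Omega^-$, and of a problem with conormal data on $\Gamma$ in $\Omega^+$. The $H^2$ estimates for these two problems \cite{Gr} read
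\begin{equation}\label{two}
m^-(u)\le C\big(\|f\|_{\Omega^-}/\beta^-+m^+(u)+\|u\|\big),\qquad \beta^+m^+(u)\le C\big(\|f\|+\beta^-m^-(u)\big).
\end{equation}
The energy estimate gives $\beta^-\|u\|\le C\|f\|$. Hence $M(u)\le C\|f\|+C\rho^{-1}M(u)$, which settles the case of large $\rho$.

For the second claim, test the weak formulation with $u-E(u|_{\Omega^+})\in H_0^1(\Omega)$. This function equals $\gamma$ in $\Omega^+$, so the right-hand side vanishes and $\|\nabla u\|_{\Omega^-}\le C\|\nabla u\|_{\Omega^+}$. Therefore $\|u\|\le Cm^+(u)$, and \eqref{two} gives $m^-(u)\le Cm^+(u)\le C\|f\|/\beta^+$.
\end{proof}

\section{Immersed finite elements}\label{s3}
\subsection{Unfitted meshes}
Let $\T$ be a shape-regular conforming simplicial mesh of $\Omega$ with $h=\max_Th_T\le h_0$. Elements and faces are open, and faces are edges when $N=2$. The set of faces is $\F$, and that of interior faces is $\F^\circ$. A face $F$ has diameter $h_F$, unit normal $\n_F$ and patch $\omega_F$ of adjacent elements. The jump $[v]$ across $F$ is the value on the side that $\n_F$ leaves minus the value on the other side. On $\partial\Omega$, $\n_F$ points outward and $[v]=v$. The patch of a vertex $a$ is $\omega_a$, and $\nabla_h$ is the piecewise gradient.

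Let $V_{h,0}$ be the standard Crouzeix--Raviart space of piecewise linear functions with $\int_F[v]=0$ for all $F\in\F$. Let $\Pi_h$ be the piecewise linear interpolant that preserves face means. By the Gauss theorem, $\nabla\Pi_hv|_T$ is the mean of $\nabla v$ over $T$. We use the usual inverse and interpolation estimates, together with
\begin{align}
\|\Pi_hv\|_T+h_T^{1/2}\|v\|_{P\cap\overline T}&\le C(\|v\|_T+h_T\|\nabla v\|_T)&&\text{for every hyperplane }P,\label{tr}\\
h_F^{-1/2}\|[v]\|_F&\le C\|\nabla_hv\|_{\omega_F}&&\text{if }\textstyle\int_F[v]=0.\label{jump}
\end{align}
For a function $\zeta$ that is $H^1$ on each element, put
\[
|\zeta|_{1,h}^2=\|\nabla_h\zeta\|^2+\sum_{F\in\F^\circ}h_F^{-1}\|[\zeta]\|_F^2 .
\]
Averaging its element means at the vertices (cf.\ \cite{Br,KP}) produces $\hat\zeta\in H^1(\Omega)$ with
\begin{equation}\label{avg}
\sum_{T\in\T}h_T^{-2}\|\zeta-\hat\zeta\|_T^2+\|\nabla\hat\zeta\|^2\le C|\zeta|_{1,h}^2.
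\end{equation}

\subsection{The discrete interface}
\begin{assumption}
The discrete level set function $\varphi_h$ is continuous and piecewise linear, vanishes at no vertex, and satisfies $\|\varphi-\varphi_h\|_{L^\infty(T)}\le C_\varphi h_T^2$ for all $T\in\T$.
\end{assumption}
The nodal interpolant of $\varphi$ qualifies after an arbitrarily small change of its zero nodal values. Unlike \cite{Ji}, we impose no condition on how $\Gamma$ meets the edges of the mesh. Define
\[
\Gamma_h=\{\varphi_h=0\},\qquad\Omega_h^\pm=\{\pm\varphi_h>0\},\qquad\Omega^\triangle=(\Omega_h^+\cap\Omega^-)\cup(\Omega_h^-\cap\Omega^+),\qquad D_h=\Omega_h^+\cap\Omega^+.
\]
Let $\T^\pm$ and $\F^\pm$ be the elements and the faces that meet $\Omega_h^\pm$. Norms with the subscript $\T^\pm$ are taken over the union of these elements. The elements of $\T^\Gamma=\T^+\cap\T^-$ are called \emph{cut}. Let $\G^\pm$ consist of those $F\in\F^\pm$ that are faces of a cut element, and put $F^\pm=F\cap\Omega_h^\pm$ and $\omega_F^\pm=\omega_F\cap\Omega_h^\pm$.

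An inverse estimate gives $|\nabla(\varphi-\varphi_h)|\le Ch_T$ on every $T$. Thus, on a cut element,
\begin{equation}\label{geo}
|\varphi|+|\varphi_h|\le Ch_T,\qquad|\nabla\varphi_h|\simeq1,\qquad|\n-\n_T|\le Ch_T,\qquad\text{where }\n_T=\nabla\varphi_h/|\nabla\varphi_h|.
\end{equation}
In particular, cut elements and their neighbors stay away from $\partial\Omega$. Since $\Omega^\triangle\subset U(Ch^2)$, Lemma~\ref{strip} gives
\begin{equation}\label{mis}
\|v\|_{\Omega^\triangle}\le Ch\|v\|_{H^1(\Omega)}.
\end{equation}
The set $D_h$ contains a fixed ball, so $\|\hat\zeta\|_{H^1(\Omega)}\le C(\|\nabla\hat\zeta\|+\|\hat\zeta\|_{D_h})$. Together with \eqref{avg} and \eqref{mis}, this yields
\begin{equation}\label{mis2}
\|\zeta\|_{\Omega^\triangle}\le Ch\big(|\zeta|_{1,h}+\|\zeta\|_{D_h}\big).
\end{equation}

For the exact interface in 2D, parts (a) and (b) of the next lemma appear in \cite{BGSS} and \cite{GSS}, respectively.

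\begin{lemma}\label{geom}
\begin{itemize}
\item[(a)] If $a$ is a vertex of a cut element and $\pm\varphi_h(a)>0$, then $|\omega_a\cap\Omega_h^\pm|\ge c|\omega_a|$.
\item[(b)] For $F\in\G^\pm$ we have $|F^\pm|^2\le Ch_F^{N-2}|\omega_F^\pm|$.
\item[(c)] There is a bijection $\Phi_h$ of $\Omega$, equal to the identity near $\partial\Omega$, such that $\Phi_h(\Omega_h^\pm)=\Omega^\pm$ and $\Phi_h$, $\Phi_h^{-1}$ have Lipschitz constants at most $2$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) The patch contains a ball about $a$ of comparable size, and $\nabla\varphi_h=\nabla\varphi(a)+O(h)$ on it. The part of this ball where $\pm(x-a)\cdot\n(a)>|x-a|/2$ therefore lies in $\Omega_h^\pm$.

(b) Consider the sign $+$; for the other sign, replace $\varphi_h$ and $\varphi$ by their negatives. Fix $x_F\in F$, orient $\n_F$ so that $\n_F\cdot\n(x_F)\ge0$, and set $\xi=\n_F+\n(x_F)$. Then $|\xi|\le2$, $\xi\cdot\n_F\ge1$, and $\xi\cdot\nabla\varphi_h>0$ on $\omega_F$. Let $\theta=|F^+|/|F|$. For a small fixed $\epsilon$, the points of $F$ within distance $\epsilon\theta h_F$ of $\partial F$ have measure at most $|F^+|/2$. For every other point $x\in F^+$, shape regularity gives $x+t\xi\in\omega_F$ for $0<t<c\theta h_F$, and $\varphi_h$ increases along this segment. Hence $|\omega_F^+|\ge c\theta h_F|F^+|$, which is the claim.

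(c) Choose a field $X\in C_c^1(\Omega)^N$ with $X\cdot\nabla\varphi=1$ on $U(2\delta_0)$, and let $X_t$ be its flow. Set $\Phi_h(x)=X_{\varphi_h(x)-\varphi(x)}(x)$. Then $\Phi_h-\mathrm{id}$ has compact support and Lipschitz constant $O(h)$, so $\Phi_h$ is a bi-Lipschitz bijection as stated. On $U(\delta_0)$ we have $\varphi\circ\Phi_h=\varphi_h$. Elsewhere, both functions have the sign of $\varphi$.
\end{proof}

\subsection{The immersed Crouzeix--Raviart space}
For a cut element $T$, choose a point $x_T\in\overline T$ and define the conormals $\nu_T^\pm=\A^\pm(x_T)\n_T$. They satisfy $|\nu_T^\pm|\simeq1$ and $\nu_T^\pm\cdot\nabla\varphi_h\simeq1$.

We work with pairs $v=(v^+,v^-)$, where $v^\pm$ is defined on the whole of every element of $\T^\pm$. When a pair is used as a function on $\Omega$, it equals $v^\pm$ on $\Omega_h^\pm$. Let $V_h^\pm$ be the restriction of $V_{h,0}$ to $\T^\pm$, and let $W_h=V_h^+\times V_h^-$. A function $w\in V_{h,0}$ is identified with the pair $(w,w)\in W_h$.

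The space $\V$ consists of the piecewise linear pairs with the following three properties.
\begin{itemize}
\item[(i)] On each cut element, $v^+=v^-$ on $\Gamma_h\cap T$ and $\beta^+\nu_T^+\cdot\nabla v^+=\beta^-\nu_T^-\cdot\nabla v^-$.
\item[(ii)] $v^+\in V_h^+$.
\item[(iii)] $\int_F[v^-]=0$ on each face $F$ of each uncut element of $\T^-$.
\end{itemize}
Condition (i) describes the local space $S_h(T)$ of \cite{Ji}. There, neighboring elements share the face mean of the piecewise function $v$. Here, neighboring cut elements share the mean of the \emph{polynomial} $v^+$ over the whole face. Accordingly, for $F\in\F^\circ$ we define the degree of freedom
\[
\mathcal N_F(v)=\frac1{|F|}\int_Fv^+\quad\text{if $F$ is a face of an element of }\T^+,\qquad
\mathcal N_F(v)=\frac1{|F|}\int_Fv^-\quad\text{otherwise}.
\]
These functionals are also well defined on $W_h$.

Errors are measured by the seminorms
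\[
|v|_\pm^2=\|\nabla_hv^\pm\|_{\T^\pm}^2+\sum_{F\in\F^\pm}h_F^{-1}\|[v^\pm]\|_F^2+\sum_{F\in\G^\pm}h_F\|[\nabla v^\pm]\|_F^2
\]
and their combinations
\[
\nh v=|v|_++|v|_-,\qquad\nb v=\beta^+|v|_++\beta^-|v|_-.
\]
For $v\in W_h$, inequality \eqref{jump} gives $|v|_\pm\simeq\|\nabla_hv^\pm\|_{\T^\pm}$. If $v\in\V$ and $\nh v=0$, then $v$ is constant on each element, has no jumps and vanishes on $\partial\Omega$. So both combinations are norms on $\V$.

\section{Properties of the immersed finite element space}\label{s4}
\subsection{Unisolvence}
\begin{lemma}\label{uni}
Arbitrary values of $\mathcal N_F$, $F\in\F^\circ$, determine exactly one $v\in\V$. On a cut element,
\begin{equation}\label{alpha}
v^-=v^++\alpha_T\varphi_h,\qquad\alpha_T=\frac{(\rho\nu_T^+-\nu_T^-)\cdot\nabla v^+}{\nu_T^-\cdot\nabla\varphi_h}.
\end{equation}
For $y\in W_h$, let $\mathcal Jy\in\V$ have the same degrees of freedom as $y$. Then $(\mathcal Jy)^+=y^+$ and
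\begin{equation}\label{J}
|\mathcal Jy-y|_-^2\le C\sum_{T\in\T^\Gamma}h_T^{-2}\|(\mathcal Jy)^--y^-\|_T^2.
\end{equation}
\end{lemma}
\begin{proof}
The values on the faces of $\T^+$ determine $v^+$, and (i) is equivalent to \eqref{alpha}. On an uncut element of $\T^-$, each face mean of $v^-$ is prescribed exactly once. It comes from the neighbor if that is cut, is zero on $\partial\Omega$, and equals $\mathcal N_F$ otherwise.

Let $\xi=(\mathcal Jy)^--y^-$. On an uncut element, $\xi$ has zero mean on every face except those shared with a cut element $T$, where it has the mean of $\xi|_T$. So $\sum_{T\in\T^-}h_T^{-2}\|\xi\|_T^2$ is bounded by the right-hand side of \eqref{J}. Inverse inequalities finish the proof.
\end{proof}

\subsection{Prescribing the conormal derivatives}
Let $Q_h$ be the space of functions that are constant on each cut element and zero elsewhere. Define $\mathcal K:V_{h,0}\to Q_h$ by $\mathcal Kw|_T=\nu_T^+\cdot\nabla w|_T$.

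\begin{lemma}\label{conormal}
For every $q\in Q_h$ there is $\psi\in V_{h,0}$ with $\mathcal K\psi=q$ and $\|\nabla_h\psi\|+h^{-1}\|\psi\|\le C\|q\|$.
\end{lemma}
\begin{proof}
We build an approximate right inverse by transporting bubbles along the conormals. Write $\nu_T=\nu_T^+$ and $\nu=\A^+\n$. Let $L$ be a large number, to be fixed, and assume $L^2h\le1$. In this proof no constant depends on $L$.

For a cut element $T$, choose $b_T\in C_c^\infty(T)$ with $\int_Tb_T=|T|$ and $|b_T|+h_T|\nabla b_T|\le C$. With $\ell_T=Lh_T$, set
\[
\psi_T(x)=\int_0^{2\ell_T}\min\{1,\,2-t/\ell_T\}\;b_T(x-t\nu_T)\,dt.
\]
This function is supported in the tube $Z_T=\{y+t\nu_T:y\in T,\ 0\le t\le2\ell_T\}$, which lies in $U(\delta_0)$ and has volume at most $CL|T|$. A line meets $T$ in a segment of length at most $h_T$, so $|\psi_T|\le Ch_T$ and $|\nabla\psi_T|\le C$. Integration by parts in $t$ gives
\begin{equation}\label{tube}
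\nu_T\cdot\nabla\psi_T=b_T-\vartheta_T,\qquad\vartheta_T(x)=\frac1{\ell_T}\int_{\ell_T}^{2\ell_T}b_T(x-t\nu_T)\,dt,\qquad|\vartheta_T|\le\frac CL.
\end{equation}

\textbf{The functions $\vartheta_T$ have bounded overlap.} Suppose $\vartheta_T(x)\ne0$. Then $x=y+t\nu_T$ with $y\in T$ and $\ell_T\le t\le2\ell_T$. By \eqref{geo}, $\varphi(y)=O(h_T)$ and $\nu_T=\nu(x)+O(Lh_T)$. Since $L^2h_T^2\le h_T$, Taylor's formula gives $\varphi(x)=t\,\nu(x)\cdot\nabla\varphi(x)+O(h_T)$. With $\tau=\varphi/(\nu\cdot\nabla\varphi)$, it follows that
\[
t=\tau(x)+O(h_T),\qquad y=x-\tau(x)\nu(x)+O(h_T).
\]
For large $L$, the first relation gives $h_T\simeq\tau(x)/L$. The second then places $T$ in a ball of radius $C\tau(x)/L$ whose center depends only on $x$. By shape regularity, at most $C$ elements have both properties. Consequently,
\begin{equation}\label{theta}
\Big\|\sum_Tq_T\vartheta_T\Big\|^2\le C\sum_Tq_T^2L^{-2}|Z_T|\le CL^{-1}\|q\|^2.
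\end{equation}

\textbf{A bound for the tubes.} On graded meshes the full tubes need not have bounded overlap, so we use a standard duality argument with the Hardy--Littlewood maximal operator $\mathcal M$. Let $Q=\sum_T|q_T|1_{Z_T}$. The tube $Z_T$ lies within distance $CLh_T$ of every point of $T$. For $g\in L^2(\mathbb{R}^N)$, the maximal theorem \cite{St} therefore gives
\[
\int Q|g|\le CL^N\sum_T|q_T|\int_T\mathcal Mg\le CL^N\|q\|\,\|g\|_{\mathbb{R}^N}.
\]
Hence $\|Q\|\le CL^N\|q\|$.

\textbf{Conclusion.} Set $\Psi=\sum_Tq_T\psi_T\in H_0^1(\Omega)$ and $\mathcal Rq=\Pi_h\Psi$. We have $|\nabla\Psi|+h^{-1}|\Psi|\le CQ$, so
\[
\|\nabla_h\mathcal Rq\|+h^{-1}\|\mathcal Rq\|\le CL^N\|q\|.
\]
If a cut element $T'$ meets $Z_T$, then $|\nu_{T'}-\nu_T|\le CLh$. By \eqref{tube}, on $T'$ we thus have
\[
\Big|\nu_{T'}\cdot\nabla\Psi-q_{T'}b_{T'}+\sum_Tq_T\vartheta_T\Big|\le CLh\,Q.
\]
The mean of $\nu_{T'}\cdot\nabla\Psi$ over $T'$ is $\mathcal K\mathcal Rq|_{T'}$, and that of $b_{T'}$ is $1$. Using \eqref{theta}, we obtain
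\[
\|\mathcal K\mathcal Rq-q\|\le C\big(L^{-1/2}+L^{N+1}h\big)\|q\|.
\]
Fix $L$, and then $h_0$, so that the factor is at most $1/2$. Then $\psi=\mathcal R(\mathcal K\mathcal R)^{-1}q$ has the required properties.
\end{proof}

We can now correct a pair that satisfies the interface conditions only approximately. The point is that the $+$ component is changed by no more than the flux defect divided by $\beta^+$. For $z\in W_h$, define
\[
\eta_0(z)^2=\sum_{T\in\T^\Gamma}h_T^{-2}\min_{s\in\mathbb{R}}\|z^+-z^--s\varphi_h\|_T^2,\qquad
\eta_1(z)^2=\sum_{T\in\T^\Gamma}\|\nu_T^+\cdot\nabla z^+-\rho^{-1}\nu_T^-\cdot\nabla z^-\|_T^2.
\]

\begin{lemma}\label{corr}
For every $z\in W_h$ there is $v\in\V$ with
\[
|v-z|_+\le C\eta_1(z),\qquad|v-z|_-\le C\big(\eta_0(z)+\eta_1(z)\big).
\]
\end{lemma}
\begin{proof}
Take $\psi$ from Lemma~\ref{conormal} with $q_T=\nu_T^+\cdot\nabla z^+-\rho^{-1}\nu_T^-\cdot\nabla z^-$. Set $y=(z^+-\psi,z^--\psi)$ and $v=\mathcal Jy$. Then $\nh{y-z}\le C\eta_1(z)$ and $v^+=y^+$, which proves the first bound.

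Let $T$ be cut and $\xi=v^--y^-$. By (i) and the choice of $q$,
\[
\nu_T^-\cdot\nabla v^-=\rho\,(\nu_T^+\cdot\nabla z^+-q_T)=\nu_T^-\cdot\nabla z^-,\qquad\text{so}\qquad\nu_T^-\cdot\nabla\xi=\nu_T^-\cdot\nabla\psi.
\]
Also $\xi=(v^--v^+)+(z^+-z^-)=p_T+s\varphi_h$ for some $s\in\mathbb{R}$, where $p_T$ is the minimal residual in the definition of $\eta_0(z)$. Since $\nu_T^-\cdot\nabla\varphi_h\simeq1$, we get $|s|\le C(|\nabla\psi|+|\nabla p_T|)$. By \eqref{geo} and an inverse inequality,
\[
h_T^{-1}\|\xi\|_T\le C\big(\|\nabla\psi\|_T+h_T^{-1}\|p_T\|_T\big).
\]
Now apply \eqref{J}.
\end{proof}

\subsection{A discrete extension}
The next lemma is a Crouzeix--Raviart version of the extension in \cite{BGSS}, without the assumption of quasi-uniformity.

\begin{lemma}\label{ext}
For every $v\in V_h^+$ there are $w\in V_{h,0}$ and $\gamma\in\mathbb{R}$ such that $w=v-\gamma$ on $\T^+$ and $\|\nabla_hw\|\le C\|\nabla_hv\|_{\T^+}$.
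\end{lemma}
\begin{proof}
Call a face \emph{shared} if it lies between two elements of $\T^+$. For $T\in\T^+$ and a vertex $a$ of $T$, consider the elements that can be reached from $T$ by crossing shared faces with vertex $a$. Let $\tilde v|_T(a)$ be the average of their values of $v$ at $a$. This defines a piecewise linear function $\tilde v$ on $\T^+$ that is continuous across all shared faces. Hence $\tilde v\in H^1(\Omega_h^+)$, and $\tilde v\in H^1(\omega_a)$ whenever $\varphi_h(a)>0$. By \eqref{jump},
\begin{equation}\label{e1}
\sum_{T\in\T^+}h_T^{-2}\|v-\tilde v\|_T^2+\|\nabla_h\tilde v\|_{\T^+}^2\le C\|\nabla_hv\|_{\T^+}^2.
\end{equation}
By \eqref{E} and Lemma~\ref{geom}(c), the function $Y=\big(E(\tilde v\circ\Phi_h^{-1})\big)\circ\Phi_h$ lies in $H^1(\Omega)$, equals $\tilde v-\gamma$ on $\Omega_h^+$, and satisfies $\|\nabla Y\|\le C\|\nabla_hv\|_{\T^+}$.

A cut element $T$ has a vertex $a$ with $\varphi_h(a)>0$. By Lemma~\ref{geom}(a), the function $\tilde v-\gamma-Y\in H^1(\omega_a)$ vanishes on a fixed fraction of $\omega_a$. The Poincar\'e inequality gives $\|\tilde v-\gamma-Y\|_T\le Ch_T\|\nabla(\tilde v-Y)\|_{\omega_a}$. Together with \eqref{e1}, this implies
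\begin{equation}\label{e2}
\sum_{T\in\T^\Gamma}\big(h_T^{-2}\|v-\gamma-Y\|_T^2+\|\nabla(v-Y)\|_T^2\big)\le C\|\nabla_hv\|_{\T^+}^2.
\end{equation}
Let $w$ have the means of $v-\gamma$ on the faces of the elements of $\T^+$, and the means of $Y$ on all other faces. The boundary means vanish in both cases of \eqref{E}, so $w\in V_{h,0}$. On an element outside $\T^+$, the face means of $w-\Pi_hY$ vanish except on faces of cut elements. There they are controlled by \eqref{tr} and \eqref{e2}. Since $\|\nabla_h\Pi_hY\|\le\|\nabla Y\|$, the bound follows.
\end{proof}

\subsection{Approximation properties}
For $u\in\widetilde H^2$, write $\sigma^\pm=\B^\pm\nabla u_E^\pm$, so that $\|\sigma^\pm\|_{H^1(\Omega)}\le C\beta^\pm m^\pm(u)$. The function $(\sigma^+-\sigma^-)\cdot\n$ vanishes on $\Gamma$, and the cut elements lie in $U(Ch)$. Lemma~\ref{strip} and \eqref{geo} therefore give
\begin{equation}\label{fluxjump}
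\sum_{T\in\T^\Gamma}\|(\sigma^+-\sigma^-)\cdot\n_T\|_T^2\le Ch^2M(u)^2.
\end{equation}

\begin{theorem}\label{interp}
For every $u\in\widetilde H^2$ there is $I_hu\in\V$ with
\[
\nb{u_E-I_hu}\le ChM(u),\qquad\nh{u_E-I_hu}\le Ch\,m(u).
\]
\end{theorem}
\begin{proof}
The pair $z=(\Pi_hu_E^+,\Pi_hu_E^-)$ belongs to $W_h$, and $|u_E-z|_\pm\le Ch\,m^\pm(u)$ by the standard estimates.

Recall that $\nabla z^\pm|_T$ is the mean of $\nabla u_E^\pm$. Since $|\nu_T^\pm-\A^\pm\n_T|\le Ch$ on $T$, inequality \eqref{fluxjump} gives $\beta^+\eta_1(z)\le ChM(u)$.

By \eqref{hardy}, $u_E^+-u_E^-=\varphi\mu$ with $\|\mu\|_{H^1(U(\delta_0))}\le Cm(u)$. Let $\bar\mu$ be the mean of $\mu$ over a cut element $T$. On $T$,
\[
z^+-z^--\bar\mu\varphi_h=\Pi_hg,\qquad g=\varphi(\mu-\bar\mu)+\bar\mu(\varphi-\varphi_h).
\]
The Poincar\'e inequality and \eqref{geo} give $\|g\|_T+h_T\|\nabla g\|_T\le Ch_T^2\|\mu\|_{H^1(T)}$. By \eqref{tr}, $\eta_0(z)\le Ch\,m(u)$.

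Let $I_hu$ be the function that Lemma~\ref{corr} provides for $z$. Then $|u_E-I_hu|_+\le ChM(u)/\beta^+$ and $|u_E-I_hu|_-\le Ch\,m(u)$. Both claims follow from $\beta^-m(u)\le M(u)\le\beta^+m(u)$.
\end{proof}

\section{The finite element method and its analysis}\label{s5}
\subsection{The method}
For $F\in\G^\pm$, the lifting of the jump is the constant vector
\[
\rr_F^\pm(v)=\frac{\n_F}{|\omega_F^\pm|}\int_{F^\pm}[v^\pm].
\]
On each side of $\Gamma_h$ we define
\begin{align*}
a_h^\pm(z,v)&=\int_{\Omega_h^\pm}\A^\pm\nabla_hz^\pm\cdot\nabla_hv^\pm,\\
b_h^\pm(z,v)&=-\sum_{F\in\G^\pm}\int_{\omega_F^\pm}\big(\A^\pm\nabla_hz^\pm\cdot\rr_F^\pm(v)+\A^\pm\nabla_hv^\pm\cdot\rr_F^\pm(z)\big),\\
s_h^\pm(z,v)&=\sum_{F\in\G^\pm}\Big(8\int_{\omega_F^\pm}\A^\pm\rr_F^\pm(z)\cdot\rr_F^\pm(v)+\int_F\big(h_F^{-1}[z^\pm][v^\pm]+h_F[\nabla z^\pm]\cdot[\nabla v^\pm]\big)\Big).
\end{align*}
Set $A_h^\pm=a_h^\pm+b_h^\pm+s_h^\pm$ and $A_h=\beta^+A_h^++\beta^-A_h^-$. The discrete problem is to find $u_h\in\V$ such that
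\begin{equation}\label{method}
A_h(u_h,v)=(f,v)\qquad\forall v\in\V.
\end{equation}
The form $A_h$ is symmetric, and all its integrals are over polytopes determined by $\varphi_h$. Away from $\Gamma_h$, \eqref{method} is the classical Crouzeix--Raviart method.

\subsection{Continuity and coercivity}
\begin{lemma}\label{coer}
If the components of $z$ and $v$ are sums of an $H^2(\Omega)$ function and a piecewise linear function, then
\[
|A_h^\pm(z,v)|\le C|z|_\pm|v|_\pm,\qquad\text{and hence}\qquad|A_h(z,v)|\le C\nb z\nh v.
\]
For $v\in\V$ we have $A_h^\pm(v,v)\ge c|v|_\pm^2$. In particular, \eqref{method} has a unique solution.
\end{lemma}
\begin{proof}
The jumps across interior faces are linear polynomials. By Lemma~\ref{geom}(b),
\begin{equation}\label{lift}
\|\rr_F^\pm(v)\|_{\omega_F^\pm}^2\le\frac{|F^\pm|^2}{|\omega_F^\pm|}\|[v^\pm]\|_{L^\infty(F)}^2\le Ch_F^{-1}\|[v^\pm]\|_F^2.
\end{equation}
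Continuity now follows from the Cauchy--Schwarz inequality.

For coercivity, apply $2xy\le x^2/8+8y^2$ to each term of $b_h^\pm(v,v)$. An element has at most four faces, so
\begin{equation}\label{c1}
A_h^\pm(v,v)\ge\tfrac12a_h^\pm(v,v)+\sum_{F\in\G^\pm}\big(h_F^{-1}\|[v^\pm]\|_F^2+h_F\|[\nabla v^\pm]\|_F^2\big).
\end{equation}
We next recover the gradient on whole cut elements by the usual ghost penalty argument \cite{Bu,BGSS}. A cut element $T$ has a vertex $a$ with $\pm\varphi_h(a)>0$. By Lemma~\ref{geom}(a), some element $T'\subset\omega_a$ satisfies $|T'\cap\Omega_h^\pm|\ge c|T'|$, and so does every uncut element of $\omega_a$. Walk from $T$ through faces with vertex $a$ until such an element is first reached. The number of faces crossed is bounded, and they all lie in $\G^\pm$. As the gradients are constant on elements, $\|\nabla v^\pm\|_T^2$ is bounded by the contribution of $\omega_a$ to the right-hand side of \eqref{c1}.

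Finally, on the faces of $\F^\pm\setminus\G^\pm$ the jump has mean zero by (ii) and (iii), so \eqref{jump} applies.
\end{proof}

\subsection{Stability in the flux norm}
\begin{theorem}\label{stab}
For every $e\in\V$,
\[
\nb e\le C\Lambda,\qquad\text{where}\quad\Lambda=\sup_{0\ne v\in\V}\frac{A_h(e,v)}{\nh v}.
\]
\end{theorem}
\begin{proof}
Put $t=\nh e$. Coercivity gives $c\beta^-t^2\le A_h(e,e)\le\Lambda t$, so
\begin{equation}\label{st1}
\beta^-t\le C\Lambda.
\end{equation}
It remains to bound $\beta^+|e|_+$. Let $w$ be the extension of $e^+$ from Lemma~\ref{ext}, regarded as a pair in $W_h$. Then $\nh w\le C|e|_+$. The form $A_h^+$ does not see constants, so $A_h^+(e,w)=A_h^+(e,e)$.

Clearly $\eta_0(w)=0$. On a cut element $\nabla w=\nabla e^+$, and condition (i) for $e$ gives
\[
\nu_T^+\cdot\nabla w-\rho^{-1}\nu_T^-\cdot\nabla w=\rho^{-1}\nu_T^-\cdot(\nabla e^--\nabla e^+).
\]
Hence $\eta_1(w)\le C\rho^{-1}t$. Lemma~\ref{corr} provides $v\in\V$ with
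\[
\nh{v-w}\le C\rho^{-1}t,\qquad\nh v\le C(|e|_++\rho^{-1}t).
\]
By Lemma~\ref{coer} and \eqref{st1},
\begin{align*}
c\beta^+|e|_+^2&\le\beta^+A_h^+(e,w)=A_h(e,v)-\beta^+A_h^+(e,v-w)-\beta^-A_h^-(e,v)\\
&\le\Lambda\nh v+C\beta^-t\,|e|_++C\beta^-t\nh v\\
&\le C\Lambda(|e|_++\rho^{-1}t).
\end{align*}
Multiply by $\beta^+$ and use \eqref{st1} again. This gives $(\beta^+|e|_+)^2\le C\Lambda(\beta^+|e|_++\Lambda)$, and therefore $\beta^+|e|_+\le C\Lambda$.
\end{proof}

\subsection{Consistency}
Let $u\in\widetilde H^2$ solve \eqref{p1}--\eqref{p3}, and define the residual $R_u(v)=A_h(u_E,v)-(f,v)$ for $v\in\V$. The functions $u_E^\pm$ and their gradients have no jumps across interior faces, and $v^+=v^-$ on $\Gamma_h$. Integration by parts on each set $T\cap\Omega_h^\pm$ gives $R_u=R_u^{\rm f}+R_u^{\rm g}$, with the face part and the geometric part
\begin{align*}
R_u^{\rm f}(v)&=\sum_\pm\Big(\sum_{F\in\F^\pm}\int_{F^\pm}\sigma^\pm\cdot\n_F[v^\pm]-\sum_{F\in\G^\pm}\int_{\omega_F^\pm}\sigma^\pm\cdot\rr_F^\pm(v)\Big),\\
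R_u^{\rm g}(\zeta)&=-\sum_\pm\int_{\Omega_h^\pm\cap\Omega^\mp}(\nabla\cdot\sigma^\pm+f)\zeta-\sum_{T\in\T^\Gamma}\int_{\Gamma_h\cap T}(\sigma^+-\sigma^-)\cdot\n_T\,\zeta.
\end{align*}
The second functional makes sense for every $\zeta$ that is $H^1$ on each element.

\begin{lemma}\label{cons}
Let $v\in\V$ and $z\in\widetilde H^2$. Let $Z\in H^1(\Omega)$ be $H^2$ on $\Omega^\pm$, and let $\zeta$ be $H^1$ on each element. Then
\begin{align}
|R_u^{\rm f}(v)|&\le Ch\sum_\pm\beta^\pm m^\pm(u)\,|v-z_E|_\pm,\label{rf}\\
|R_u^{\rm g}(\zeta)|&\le ChM(u)\big(|\zeta-Z|_{1,h}+h\,m(Z)\big),\label{rg}\\
|R_u(v)|&\le ChM(u)\big(\nh{v-z_E}+h\,m(z)\big).\label{r}
\end{align}
\end{lemma}
\begin{proof}
The contribution of a face to $R_u^{\rm f}$ is unchanged if a constant vector is subtracted from $\sigma^\pm$. For $F\in\G^\pm$ this follows from the definition of $\rr_F^\pm$. For the other faces it holds because $F^\pm=F$ and $\int_F[v^\pm]=0$. Subtract the mean of $\sigma^\pm$ over $\omega_F$. By \eqref{tr}, the Poincar\'e inequality and \eqref{lift}, the contribution is at most $Ch_F^{1/2}\|\nabla\sigma^\pm\|_{\omega_F}\|[v^\pm]\|_F$. Since $[v^\pm]=[v^\pm-z_E^\pm]$ on $\F^\pm$, we obtain \eqref{rf}.

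For $Y\in H_0^1(\Omega)$, integrate by parts on $\Omega_h^\pm$ and use the weak form of \eqref{p1}--\eqref{p3}. This gives
\[
R_u^{\rm g}(Y)=\sum_\pm\int_{\Omega_h^\pm\cap\Omega^\mp}(\sigma^\pm-\sigma^\mp)\cdot\nabla Y.
\]
Both sides involve only the values of $Y$ near $\Gamma$, so the identity holds for all $Y\in H^1(\Omega)$. By \eqref{mis},
\begin{equation}\label{g1}
|R_u^{\rm g}(Y)|\le ChM(u)\|\nabla Y\|_{\Omega^\triangle}.
\end{equation}
Applying \eqref{mis} to $\nabla Z_E^\pm$, we find $|R_u^{\rm g}(Z)|\le Ch^2M(u)m(Z)$.

Now put $\xi=\zeta-Z$, and let $\hat\xi$ be as in \eqref{avg}. By \eqref{g1}, $|R_u^{\rm g}(\hat\xi)|\le ChM(u)|\xi|_{1,h}$. From \eqref{tr}, \eqref{fluxjump} and \eqref{avg},
\[
\sum_{T\in\T^\Gamma}h_T\|(\sigma^+-\sigma^-)\cdot\n_T\|_{\Gamma_h\cap T}^2\le Ch^2M(u)^2,\qquad
\sum_{T\in\T^\Gamma}h_T^{-1}\|\xi-\hat\xi\|_{\Gamma_h\cap T}^2\le C|\xi|_{1,h}^2.
\]
Moreover, $\|\nabla\cdot\sigma^\pm\|+\|f\|\le CM(u)$ and $\|\xi-\hat\xi\|\le Ch|\xi|_{1,h}$. Hence $|R_u^{\rm g}(\xi-\hat\xi)|\le ChM(u)|\xi|_{1,h}$, and \eqref{rg} follows.

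Finally, $z$ coincides with $z_E^\pm$ on $\Omega_h^\pm\setminus\Omega^\triangle$, so \eqref{mis} gives
\begin{equation}\label{conv}
|v-z|_{1,h}\le C\big(\nh{v-z_E}+h\,m(z)\big).
\end{equation}
Together with \eqref{rf} and \eqref{rg}, this proves \eqref{r}.
\end{proof}

\subsection{Error estimates}
\begin{theorem}\label{main}
Let $h\le h_0$, and let $u$ and $u_h$ solve \eqref{p1}--\eqref{p3} and \eqref{method}. Let $\gamma_h$ be the mean of $u-u_h$ over $D_h=\Omega^+\cap\Omega_h^+$ if $\Omega^+$ is enclosed, and let $\gamma_h=0$ otherwise. Then
\begin{align}
\nb{u_E-u_h}+\|\B\nabla u-\B_h\nabla_hu_h\|&\le Ch\|f\|,\label{m1}\\
\beta^-\|u-u_h\|+\beta^+\|u-u_h-\gamma_h\|_{D_h}&\le Ch^2\|f\|.\label{m2}
\end{align}
The constants $C$ and $h_0$ are independent of $\beta^\pm$ and of the position of the interface in the mesh.
\end{theorem}
\begin{proof}
\textbf{The flux.} For $v\in\V$ we have $A_h(u_E-u_h,v)=R_u(v)$. Lemma~\ref{coer}, Theorem~\ref{interp} and \eqref{r} with $z=0$ give
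\[
A_h(I_hu-u_h,v)=A_h(I_hu-u_E,v)+R_u(v)\le ChM(u)\nh v.
\]
By Theorems~\ref{stab} and~\ref{interp}, $\nb{u_E-u_h}\le ChM(u)$. Furthermore, \eqref{mis} gives
\[
\|\B\nabla u-\B_h\nabla_hu_h\|\le C\nb{u_E-u_h}+\|\sigma^+-\sigma^-\|_{\Omega^\triangle}\le ChM(u).
\]
Lemma~\ref{reg} completes the proof of \eqref{m1}. From \eqref{conv} we also get
\begin{equation}\label{h1}
|u-u_h|_{1,h}\le Ch\|f\|/\beta^-.
\end{equation}

\textbf{A duality identity.} Let $z\in\widetilde H^2$ solve \eqref{p1}--\eqref{p3} with right-hand side $g\in L^2(\Omega)$. Put
\[
\Delta=(g,u)-A_h(z_E,u_E)=\int_\Omega\B\nabla z\cdot\nabla u-\sum_\pm\int_{\Omega_h^\pm}\B^\pm\nabla z_E^\pm\cdot\nabla u_E^\pm.
\]
Only $\Omega^\triangle$ contributes, so $|\Delta|\le Ch^2M(u)m(z)$ by \eqref{mis}. Since $(g,u_h)=A_h(z_E,u_h)-R_z(u_h)$ and $A_h$ is symmetric,
\[
(g,u-u_h)=A_h(u_E-u_h,z_E-I_hz)+R_u(I_hz)+R_z^{\rm f}(u_h)+\Delta+R_z^{\rm g}(u_h).
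\]
Each of the first three terms is at most $Ch^2\|f\|m(z)$. For the first, use Lemma~\ref{coer}, \eqref{m1} and Theorem~\ref{interp}. For the second, use \eqref{r} and Theorem~\ref{interp}. For the third, \eqref{rf} with the roles of $u$ and $z$ exchanged gives the bound $Ch\,m(z)\nb{u_E-u_h}$. Thus
\begin{equation}\label{dual}
|(g,u-u_h)|\le Ch^2\|f\|\,m(z)+|R_z^{\rm g}(u_h)|.
\end{equation}

\textbf{The $L^2$ error in $\Omega$.} Take $g=u-u_h$. Lemma~\ref{reg} gives $\beta^-m(z)\le M(z)\le C\|g\|$. By \eqref{rg} with $Z=u$ and by \eqref{h1}, $|R_z^{\rm g}(u_h)|\le Ch^2\|g\|\|f\|/\beta^-$. So \eqref{dual} bounds the first term of \eqref{m2}.

\textbf{The $L^2$ error in $D_h$.} Take $g=(u-u_h-\gamma_h)1_{D_h}$, so that $(g,u-u_h)=\|g\|^2$. Now Lemma~\ref{reg} gives $M(z)\le C\|g\|$ and $m(z)\le C\|g\|/\beta^+$. In view of \eqref{dual}, it suffices to show that $|R_z^{\rm g}(u_h)|\le Ch^2\|g\|\|f\|/\beta^+$.

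Apply Lemma~\ref{ext} to $u_h^+-\Pi_hu_E^+\in V_h^+$, and set $\zeta=\Pi_hu_E^++w+\gamma$. Then $\zeta=u_h^+$ on $\T^+$. By \eqref{jump} and \eqref{m1},
\begin{equation}\label{zeta}
|\zeta-u_E^+|_{1,h}\le C\big(|u_E-u_h|_++h\,m^+(u)\big)\le Ch\|f\|/\beta^+.
\end{equation}
Hence \eqref{rg} with $Z=u_E^+$ gives $|R_z^{\rm g}(\zeta)|\le Ch^2\|g\|\|f\|/\beta^+$.

The difference $u_h-\zeta$ vanishes on $\Omega_h^+\cup\Gamma_h$, and $g$ vanishes on $\Omega_h^-$. Therefore
\[
|R_z^{\rm g}(u_h-\zeta)|=\Big|\int_{\Omega_h^-\cap\Omega^+}\nabla\cdot(\B^-\nabla z_E^-)\,(u_h-\zeta)\Big|\le C\rho^{-1}\|g\|\,\|u_h-\zeta\|_{\Omega_h^-\cap\Omega^+}.
\]
The function $\xi=(u_h-u)+(u_E^+-\zeta)$ equals $u_h-\zeta$ on $\Omega^+$, and in particular vanishes on $D_h$. By \eqref{mis2}, \eqref{h1} and \eqref{zeta},
\[
\|u_h-\zeta\|_{\Omega_h^-\cap\Omega^+}\le Ch|\xi|_{1,h}\le Ch^2\|f\|/\beta^-.
\]
Since $\rho\beta^-=\beta^+$, the required bound follows.
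\end{proof}

\begin{remark}
Estimate \eqref{m1} contains the energy estimate
\[
\big(\beta^+|u_E-u_h|_+^2+\beta^-|u_E-u_h|_-^2\big)^{1/2}\le Ch\|f\|/\sqrt{\beta^-},
\]
which is the contrast-independent counterpart of the main theorem of \cite{Ji}. In that paper the load is replaced by a function $f_h$ that differs from $f$ only in $\Omega^\triangle$. By \eqref{mis2} and the broken Poincar\'e--Friedrichs inequality \cite{Br}, $|(f-f_h,v)|\le Ch\|f-f_h\|\nh v$ for $v\in\V$. So \eqref{m1} also holds for that choice, with $\|f\|+\|f_h\|$ on the right.
\end{remark}

\subsection{Conditioning}
In this subsection only, the meshes are quasi-uniform, and constants may depend on the quasi-uniformity. We identify $w\in V_{h,0}$ with its vector of face means. Let $\mathbf A$ be the stiffness matrix of \eqref{method} and $\mathbf K$ the matrix of $\mathcal K$. Let $\mathbf A_0$ be the matrix of the standard Crouzeix--Raviart form
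\[
a_0(w,w)=\beta^+\|\nabla_hw\|_{\T^+}^2+\beta^-\|\nabla_hw\|_{\T\setminus\T^+}^2.
\]

\begin{theorem}\label{cond}
We have ${\rm cond}_2(\mathbf A)\le C\rho^2h^{-2}$ and ${\rm cond}_2(\mathbf K\mathbf K^T)\le C$. With
\[
\mathbf P=\mathbf K^T(\mathbf K\mathbf K^T)^{-1}\mathbf K,\qquad\mathbf S=\mathbf I-(1-\rho^{-1/2})\mathbf P,
\]
all eigenvalues of $\mathbf A_0^{-1}\mathbf S\mathbf A\mathbf S$ lie in $[c,C]$.
\end{theorem}
\begin{proof}
Let $v=\mathcal Jw$, and let $\alpha\in Q_h$ be given by \eqref{alpha}. Then $|v|_+\simeq\|\nabla_hw\|_{\T^+}$, and $|v-w|_-\le C\|\alpha\|$ by \eqref{J}. Formula \eqref{alpha} and condition (i) give
\[
\|\alpha\|\le C\big(\rho\|\mathcal Kw\|+\|\nabla_hw\|_{\T^+}\big),\qquad\|\alpha\|+\rho\|\mathcal Kw\|\le C\nh v.
\]
With Lemma~\ref{coer}, these inequalities show that
\begin{equation}\label{equiv}
A_h(\mathcal Jw,\mathcal Jw)\simeq a_0(w,w)+\rho\beta^+\|\mathcal Kw\|^2.
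\end{equation}
The right-hand side lies between $\beta^-\|\nabla_hw\|^2$ and $C\rho^2\beta^-\|\nabla_hw\|^2$. The first claim thus follows from the standard bound for the Crouzeix--Raviart Laplacian.

In Euclidean norms, $\mathbf K$ has norm at most $Ch^{-1}$, and by Lemma~\ref{conormal} it has a right inverse of norm at most $Ch$. This proves the second claim. The vector $\mathbf Pw$ is the solution of $\mathcal K\psi=\mathcal Kw$ with least Euclidean norm. Hence $\|\nabla_h\mathbf Pw\|\le Ch^{-1}\|\mathbf Pw\|\le C\|\mathcal Kw\|$, and
\[
a_0(\mathbf Pw,\mathbf Pw)\le C\beta^+\|\mathcal Kw\|^2\le Ca_0(w,w).
\]
Since $\mathcal K\mathbf Sw=\rho^{-1/2}\mathcal Kw$, relation \eqref{equiv} and the triangle inequality give
\[
A_h(\mathcal J\mathbf Sw,\mathcal J\mathbf Sw)\simeq a_0(\mathbf Sw,\mathbf Sw)+\beta^+\|\mathcal Kw\|^2\simeq a_0(w,w).
\]
As $\mathbf S$ is symmetric, this is the last claim.
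\end{proof}

\section{Locking of the original space}\label{s6}
Let $\widehat V_h$ be the IFE space of \cite{Ji}. Its functions are linear on uncut elements, satisfy (i) on cut elements, and have $\int_F[v]=0$ on all interior faces, where $v$ is the piecewise function on $\Omega$.

Take $\Omega=(-4,4)^2$, $\A^\pm=\mathbb{I}$, $\beta^-=1$ and $\beta^+=\rho$, and write $\beta=\beta^\pm$ in $\Omega^\pm$. Choose a smooth closed curve $\Gamma$ such that $\Omega^\pm$ is given by $\pm y>0$ inside the rectangle $G=(-2,2)\times(-1,1)$. Let $\varphi=\varphi_h=y$ on $G_0=[-1,1]\times[-\frac12,\frac12]$. Fix $\chi\in C_c^\infty(G)$ with $\chi=1$ on $G_0$. Then
\[
u=\chi xy/\beta^\pm\quad\text{in }\Omega^\pm
\]
solves \eqref{p1}--\eqref{p3} with $f=-\Delta(\chi xy)$. Both $\|f\|$ and $\|u\|_{H^2(\Omega^+\cup\Omega^-)}$ are bounded independently of $\rho$. Divide $\Omega$ into $J\times J$ squares of side $k=8/J$, with $J$ odd, and split each square along its diagonal of positive slope.

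\begin{theorem}\label{lock}
If $k$ is small enough and $\rho\ge k^{-2}$, then
\[
\inf_{v\in\widehat V_h}\|\beta^{1/2}\nabla_h(u-v)\|_{G_0}\ge ck^{1/2}.
\]
\end{theorem}
\begin{proof}
Let $v\in\widehat V_h$ and $\varepsilon=\|\beta^{1/2}\nabla_h(u-v)\|_{G_0}$. The line $y=0$ bisects a row of squares with centers $(x_i,0)$, where $x_i=ik$. We use those with $|x_i|\le1/2$. On each cut triangle in this row,
\[
v=p+gx+\alpha y/\beta^\pm\qquad\text{for }\pm y>0,
\]
with constants $p$, $g$ and $\alpha$. The mean of $v$ over a cut edge with midpoint $(x_F,0)$ is $p+gx_F+\alpha k(\rho^{-1}-1)/8$.

Let $T_i$ be the upper triangle of the $i$th square and $\alpha_i$ its value of $\alpha$. Let $\lambda_i$ and $t_i$ be the means of $v$ over the diagonal and the top edge of this square. Then
\[
t_i-\lambda_i=\alpha_ik(1+3/\rho)/8.
\]
The means over the two cut edges of a cut triangle differ by $gk/2$. So $|\lambda_{i+1}-\lambda_i|$ is at most $k$ times the sum of $|\nabla v^+|$ over two cut triangles. Likewise, $|t_{i+1}-t_i|$ is at most $k$ times the sum of $|\nabla v^+|$ over three triangles in the row above. Each of these five triangles meets $\Omega^+$ in an area of at least $k^2/8$. Summing over the $O(k^{-1})$ squares with the Cauchy--Schwarz inequality, and using $\rho\ge k^{-2}$, we get
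\[
\max_i|\alpha_i-\alpha_0|\le Ck^{-3/2}\|\nabla_hv\|_{G_0\cap\Omega^+}\le Ck^{-3/2}\big(\rho^{-1/2}\varepsilon+\rho^{-1}\big)\le C\big(k^{-1/2}\varepsilon+k^{1/2}\big).
\]
On $T_i\cap\Omega^-$, which has area $k^2/8$, we have $\partial_yu=x$ and $\partial_yv=\alpha_i$. Hence $\sum_ik^2(x_i-\alpha_i)^2\le C(\varepsilon^2+k^3)$. Combining the last two bounds gives
\[
ck\le\sum_ik^2(x_i-\alpha_0)^2\le C(\varepsilon^2+k^2),
\]
which proves the claim for small $k$.
\end{proof}

Taking $\rho=k^{-2}$ shows that the constant in the main theorem of \cite{Ji} must grow at least like $\rho^{1/4}$. Since $\beta\ge1$ here, the flux error is also at least $ck^{1/2}$. Thus \eqref{i1} fails for every method with trial space $\widehat V_h$, whatever its bilinear form.

\section{Concluding remarks}\label{s7}
Changing the way in which the immersed Crouzeix--Raviart shape functions are joined removes the dependence of the error bounds on the contrast, without adding unknowns. The resulting method has a first-order flux error and a second-order weighted $L^2$ error in two and three dimensions, with the approximation of the interface included in the analysis.

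The change has a price. The stencil is somewhat wider near $\Gamma_h$, and our bound for the condition number before preconditioning grows like $\rho^2$. Theorem~\ref{cond} removes this growth by reduction to a standard matrix, but only on quasi-uniform meshes. The constants depend on the geometry of $\Gamma$ and on the anisotropy within each material. We have not treated nonhomogeneous jump conditions or higher polynomial degrees, and we report no numerical experiments.

\end{document}
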